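\documentclass[amsmath,amssymb,twocolumn]{revtex4}
\newtheorem{theorem}{Theorem}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nm}[1]{\Vert #1\Vert}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\begin{document}

\title{Storing entanglement of spins via two layers of tapered dynamical decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nested Uhrig sequences protect an unknown state of $n$ spins from general
noise, but they need $2n$ layers of pulses. For a storage error
$\varepsilon$, their length grows as the $2n$-th power of
$\ln(1/\varepsilon)$, up to doubly logarithmic factors. We prove that two
layers are enough for every $n$. The pulses are the clock and shift
operators, applied at explicit instants whose spacing tapers towards the
ends of each layer. At fixed storage time,
$O(4^n[\ln(1/\varepsilon)\ln\ln(1/\varepsilon)]^2)$ pulses suffice for any
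bounded spin-bath Hamiltonian, to all orders in the coupling. For a spin
pair this lowers the exponent from four to two, or to three if only
single-spin pulses are allowed. We also show that every sequence needs
$\Omega(4^n\ln(1/\varepsilon)/\ln\ln(1/\varepsilon))$ pulses, and that one
tapered layer stores all four Bell states without accumulating systematic
pulse errors.
\end{abstract}

\maketitle

\section{Introduction}

A quantum memory is useful only if the entanglement written into it
survives until it is needed. Contact with the environment works against
this. Dynamical decoupling counters the loss by rapid control pulses,
arranged so that the unwanted couplings average out \cite{viola}. Since
every pulse takes time and adds errors, a basic question is how many pulses
a given accuracy requires.

The Carr-Purcell-Meiboom-Gill (CPMG) sequence of nuclear magnetic resonance
(NMR) uses equally spaced spin flips \cite{cpmg}. In Uhrig dynamical
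decoupling (UDD), $N$ flips are instead applied at
\begin{equation}
t_j=T\sin^2\frac{\pi j}{2N+2},\qquad j=1,\dots,N,
\label{udd}
\end{equation}
which cancels pure dephasing through order $N$ in the storage time $T$
\cite{uhrig,yang}.

Following a proposal by Agarwal \cite{agarwal}, Roy, Mahesh and Agarwal
applied UDD to Bell states of two protons \cite{roy}. Odd-order sequences
preserved the correlation with the initial state better than CPMG, but did
not slow the decay of the overall spin order. The performance peaked at
$N=7$, and the authors suggested finite pulse widths as a possible reason.
Their sample was subject to both $T_1$ and $T_2$ processes, whereas UDD is
designed for a single noise axis.

General noise is treated by nesting UDD sequences. One spin needs two layers
\cite{qdd}. A known two-spin state can be held by one layer of nonlocal
pulses \cite{mukhtar1}, while the schemes for an unknown state use three
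layers in a two-dimensional subspace and four in the whole space
\cite{mukhtar2}. The three-layer scheme has been realized in NMR
\cite{singh}. For $n$ spins, nested UDD (NUDD) has $2n$ layers and
$(N+1)^{2n}$ intervals \cite{nudd,xia}. To our knowledge this is still the
best scaling for general noise at all orders in the coupling strength $J$.
Kim and Marvian recently reduced the count to $O(4^nN)$ for the terms linear
in $J$, but their guarantee leaves an error $O(J^2T^2)$ \cite{kim}.
Randomization improves a given sequence \cite{yi} without removing any of
its layers.

NUDD is long because a flip distinguishes only two subspaces. A single pulse
with $q$ distinct eigenvalues, when repeated, separates $q$ subspaces at
once \cite{facchi}. With equal spacing, however, the error falls only
inversely with the number of pulses \cite{burgarth}. Higher-order Zeno
sequences have been built from product formulas \cite{dizaji}. Clock and
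shift pulses have been used to decouple qudits at low order \cite{tripathi},
and nesting along subgroups is studied in Ref.~\cite{read}.

Here we give a timing rule that makes the error exponentially small for a
pulse of any order $q$, and we show that such layers can be nested. The rule
is a double-exponential substitution of the kind that Takahasi and Mori
introduced for quadrature \cite{mori}. Its analysis adapts the Fourier proof
of the convergence of the trapezoidal rule \cite{trefethen}. Physically it
is related to smooth switching in the adiabatic theorem \cite{lidar} and to
the emergent discrete symmetries of driven systems \cite{else}. Below we
construct the sequences, bound their errors, and compare them with lower
bounds for NUDD and for arbitrary sequences. The work is entirely
analytical.

\section{Decoupling and Storage of Entanglement}

We consider $n$ spins-1/2, of total dimension $d=2^n$, and a bath. The
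Hamiltonian is time independent, with $\hbar=1$:
\begin{equation}
H=H_B+V,\qquad \nm{V}\le J,\qquad \nm{H_B}+J\le\lambda .
\label{model}
\end{equation}
Here $H_B$ acts on the bath alone and $\nm{\cdot}$ is the operator norm. The
Hermitian operator $V$ is otherwise arbitrary and unknown. It may contain
chemical shifts, spin-spin couplings, and longitudinal and transverse
couplings to the bath.

\subsection*{Storage Error}

A sequence consists of $L$ instantaneous unitary pulses on the spins, whose
product is proportional to the identity. We measure the error of its
propagator $U$ by the seminorm
\begin{equation}
D(U)=\inf_B\nm{U-\one\otimes B},
\end{equation}
where $B$ runs over bath operators. Let $\ket\psi$ be any pure state of the
spins, possibly entangled with an external reference and initially
uncorrelated with the bath. The operator $\one\otimes B$ produces no
component orthogonal to $\ket\psi$. Hence $\ket\psi$ is recovered with
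fidelity at least $1-D(U)^2$. By convexity, mixed states are recovered to
trace distance $D(U)$.

One elementary estimate will be used repeatedly. Let each $H_k$ be the
conjugate of $H$ by a unitary on the spins, and let $z_k$ be complex numbers
with sum $z$. Then
\begin{equation}
\Big\Vert\prod_k e^{-iz_kH_k}-e^{-izH_B}\Big\Vert
\le J\Big(\sum_k|z_k|\Big)e^{\lambda\sum_k|\mathrm{Im}\,z_k|}.
\label{prod}
\end{equation}
For one factor this follows from Duhamel's formula and
$\nm{e^{-iz_kH_k}}\le e^{\lambda|\mathrm{Im}\,z_k|}$. The general case
follows by replacing the factors one at a time. The bound extends to
infinite products when $\sum|z_k|<\infty$. In all products, larger indices
stand to the left.

\subsection*{Tapered Sequences}

Define the entire function
\begin{equation}
\varphi(u)=\tfrac12\left[1+\mathrm{erf}(\sinh u)\right].
\end{equation}
Let $g$ be a pulse with $g^q\propto\one$, where $q\ge2$, and let $\nu\ge2$.
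Put $h=\pi^2/(3q\nu)$, and let $M$ be the smallest multiple of $q$ with
\begin{equation}
M\ge1+(2/h)\,\mathrm{arcsinh}\sqrt\nu .
\label{M}
\end{equation}
A \emph{tapered layer} of duration $\tau$ applies $g$ at the instants
\begin{equation}
t_j=\tau\varphi(x_j),\qquad x_j=\Big(j-\frac{M+1}{2}\Big)h,
\label{times}
\end{equation}
for $j=1,\dots,M$. This rule takes the place of (\ref{udd}). Since
$2\,\mathrm{arcsinh}\sqrt\nu\le\ln(4\nu+2)$, the number of intervals obeys
\begin{equation}
M+1\le q\,\mu(\nu),\qquad \mu(\nu)=2+\frac{3\nu}{\pi^2}\ln(4\nu+2).
\label{count}
\end{equation}

Now take pulses $g_1,\dots,g_r$ with $g_i^{q_i}\propto\one$. Layer 1 is the
innermost. Every interval of layer $i$ is filled with a scaled copy of
layers $1,\dots,i-1$, and layer $r$ has duration $T$. Let $\mathcal A_i$ be
the algebra of spin-bath operators that commute with $g_1,\dots,g_i$, and
let $\mathcal A_0$ contain all operators. We call the pulses
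\emph{compatible} if $g_i\mathcal A_{i-1}g_i^{-1}=\mathcal A_{i-1}$ for
every $i$.

\begin{theorem}
\label{main}
Let the pulses be compatible and let $a\ge1$. Choose $\nu_i=a+1$ for $i<r$,
and $\nu_r=a+1+2\lambda T$. For every Hamiltonian (\ref{model}), the
propagator of the nested sequence lies within
\begin{equation}
7r\,JT\,e^{-a}
\end{equation}
of an element of $\mathcal A_r$. The sequence has at most
$\prod_iq_i\mu(\nu_i)$ intervals.
\end{theorem}

The idea is to slide a layer along its own envelope. Sliding by one full
step merely conjugates the propagator by $g$. But the propagator is analytic
and bounded for large complex displacements, and this forces it to be almost
independent of the displacement. It must therefore almost commute with $g$.

\subsection*{Proof of the Error Bound}

We first collect the properties of $\varphi$. Its derivative is
$\varphi'(u)=\pi^{-1/2}\cosh u\,e^{-\sinh^2u}$. For $u=x+iy$ we have
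$|\cosh u|\le\cosh x$ and
\[
\mathrm{Re}\sinh^2u=\sinh^2x\,\cos2y-\sin^2y .
\]
Thus, for $|y|\le\pi/6$,
\[
|\varphi'(x+iy)|\le\pi^{-1/2}e^{1/4}\cosh x\;e^{-(\sinh^2x)/2}.
\]
In this strip $\varphi$ tends uniformly to $0$ and $1$ as
$x\to\mp\infty$, and
\begin{equation}
\int_{-\infty}^{\infty}|\varphi'(x+iy)|\,dx\le\ell\equiv\sqrt2\,e^{1/4}<1.82 .
\label{length}
\end{equation}
On the real axis $0<\varphi'\le\pi^{-1/2}$, and for $x\ge0$,
\begin{equation}
\varphi(-x)=1-\varphi(x)\le\tfrac12e^{-\sinh^2x}.
\label{tail}
\end{equation}

Let $U_i(\tau)$ be the propagator of layers $1,\dots,i$ scaled to duration
$\tau$, with $U_0(\tau)=e^{-i\tau H}$. Write $W=U_{i-1}$, and let
$g,q,\nu,h,M$ refer to layer $i$. Dropping the scalar $g^M$, we have
\begin{eqnarray}
U_i(\tau)&=&g^{-M}W(\tau-t_M)g^M\nonumber\\
&&\times\Big[\prod_{j=1}^{M-1}g^{-j}W(t_{j+1}-t_j)g^j\Big]W(t_1).\quad
\label{finite}
\end{eqnarray}
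It follows that each $U_i(z)$ is a finite product of factors
$e^{-izw_kH_k}$ with fixed weights $w_k>0$ summing to one. This also defines
$U_i(z)$ for complex $z$.

We prove the following claim by induction on $i$.

\emph{If $\tau\ge0$ and $a+2\lambda\tau\le\nu_i$, there is
$A\in\mathcal A_i$ with $\nm A\le1$ and
$\nm{U_i(\tau)-A}\le7iJ\tau e^{-a}$.}

For $i=0$ this holds for every $\tau$, with $A=U_0(\tau)$. The inductive
step has four parts.

\emph{(a) An infinite, movable layer.} Extend $x_j$ to all integers $j$ and
define
\begin{eqnarray}
\Delta_j(s)&=&\tau\left[\varphi(x_{j+1}+sh)-\varphi(x_j+sh)\right],\nonumber\\
\widetilde U(s)&=&\prod_{j\in\mathbb Z}g^{-j}\,W(\Delta_j(s))\,g^j .
\end{eqnarray}
Consider the strip $|\mathrm{Im}\,s|\le Y\equiv\pi/(6h)$. There
$\sum_j\Delta_j(s)=\tau$, and (\ref{length}) gives
$\sum_j|\Delta_j(s)|\le\ell\tau$. The latter series converges uniformly on
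compact sets, and $\nm{W(z)-\one}\le\lambda|z|e^{\lambda|z|}$. So
$\widetilde U$ is continuous on the strip and analytic inside it. By
(\ref{prod}),
\begin{equation}
\nm{\widetilde U(s)-e^{-i\tau H_B}}\le K\equiv\ell J\tau e^{\ell\lambda\tau}.
\label{strip}
\end{equation}
Since $\Delta_j(s+1)=\Delta_{j+1}(s)$, relabelling the factors gives the
exact identity
\begin{equation}
\widetilde U(s+1)=g\,\widetilde U(s)\,g^{-1}.
\label{shift}
\end{equation}

\emph{(b) Truncation.} The products $U_i(\tau)$ and $\widetilde U(0)$ share
the factors $j=1,\dots,M-1$. In each product, the two remaining end pieces
are unitary and have duration $t_1=\tau-t_M$. By (\ref{prod}), each of these
four pieces is within $Jt_1$ of $e^{-it_1H_B}$. Equations (\ref{M}) and
(\ref{tail}) give $t_1\le\tau e^{-\nu}/2$. Therefore
\begin{equation}
\nm{U_i(\tau)-\widetilde U(0)}\le2J\tau e^{-\nu}.
\label{trunc}
\end{equation}

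\emph{(c) The new symmetry.} By (\ref{shift}), $\widetilde U$ has period
$q$. Write $\widetilde U(s)=\sum_kC_ke^{2\pi iks/q}$. The constant
$e^{-i\tau H_B}$ contributes only to $C_0$. For $k\ne0$ we move the integral
defining $C_k$ to the line $\mathrm{Im}\,s=-Y\,\mathrm{sgn}\,k$. As
$2\pi Y/q=\nu$, (\ref{strip}) yields $\nm{C_k}\le Ke^{-\nu|k|}$.

Let $\mathcal P(A)=q^{-1}\sum_{m=0}^{q-1}g^mAg^{-m}$. This map does not
increase norms, and by compatibility it sends $\mathcal A_{i-1}$ into
$\mathcal A_i$. Equation (\ref{shift}) gives
\[
\mathcal P(\widetilde U(0))=\frac1q\sum_{m=0}^{q-1}\widetilde U(m)
=\sum_{q\mid k}C_k ,
\]
and hence
\begin{equation}
\nm{\widetilde U(0)-\mathcal P(\widetilde U(0))}\le\frac{2K}{e^\nu-1}.
\label{sym}
\end{equation}

\emph{(d) The earlier symmetries.} We have
$0\le\Delta_j(0)\le\tau h/\sqrt\pi$ and $2\lambda\tau\le\nu$. So
\[
2\lambda\Delta_j(0)\le\frac{\nu h}{\sqrt\pi}=\frac{\pi^{3/2}}{3q}<1 ,
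\]
and the induction hypothesis applies to every block $W(\Delta_j(0))$.
Replace each block in $\widetilde U(0)$ by its approximant
$A_j\in\mathcal A_{i-1}$. The resulting product $\widetilde A$ converges,
because $\sum_j\nm{A_j-\one}<\infty$. It has norm at most one, and it lies
in $\mathcal A_{i-1}$ by compatibility. Summing the errors of the blocks
gives
\begin{equation}
\nm{\widetilde U(0)-\widetilde A}\le7(i-1)J\tau e^{-a}.
\label{old}
\end{equation}

Now take $A=\mathcal P(\widetilde A)\in\mathcal A_i$. Then
$\nm{U_i(\tau)-A}$ is at most the sum of the bounds (\ref{trunc}),
(\ref{sym}) and (\ref{old}). Since $\ell<2$ and
$\nu\ge\max(2,a+2\lambda\tau)$, the first two add up to at most
\[
J\tau e^{-a}\Big(2+\frac{2\ell}{1-e^{-2}}\Big)\le7J\tau e^{-a}.
\]
This proves the claim. The case $i=r$, $\tau=T$, together with
(\ref{count}), is Theorem~\ref{main}. \hfill$\square$

\subsection*{Storage of Arbitrary States}

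Label the Zeeman basis by $k=0,\dots,d-1$ in binary. We use the clock and
shift pulses
\begin{equation}
Z\ket k=e^{2\pi ik/d}\ket k,\qquad X\ket k=\ket{k+1\bmod d}.
\end{equation}
With $g_1=Z$, the algebra $\mathcal A_1$ consists of the operators
$\sum_k\ket k\bra k\otimes B_k$. The pulse $g_2=X$ permutes the $B_k$
cyclically, so the two pulses are compatible and $\mathcal A_2$ consists of
the operators $\one\otimes B$. Theorem~\ref{main} now gives our main result.

\begin{theorem}
\label{two}
For every $n$, $T$ and $a\ge1$, two tapered layers achieve
$D(U)\le14JTe^{-a}$ for all Hamiltonians (\ref{model}), with
\begin{equation}
L<4^n\,\mu(a+1)\,\mu(a+1+2\lambda T).
\label{L}
\end{equation}
In particular, for $\lambda T\le1$ an error $\varepsilon$ is reached with
$O(4^n[\ln(1/\varepsilon)\ln\ln(1/\varepsilon)]^2)$ pulses. The implied
constant does not depend on $n$.
\end{theorem}

For long storage, (\ref{L}) grows almost linearly with $\lambda T$. The
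frequent pulse $Z$ is a product of single-spin $z$-rotations. Only the
pulses of the outer layer, fewer than $d\,\mu(a+1+2\lambda T)$ in number,
are entangling. For a spin pair, $Z=\sigma_z\otimes\mathrm{diag}(1,i)$, and
$X$ is a controlled-NOT gate followed by a flip of the control spin.

Entangling pulses can also be avoided. Take $g_1=Z$ and
$g_{1+m}=\sigma_x^m$, the flip of spin $m$, for $m=1,\dots,n$. Each flip
permutes the $B_k$ and commutes with the other flips. The pulses are
therefore compatible, and $\mathcal A_{n+1}$ again consists of the operators
$\one\otimes B$. Single-spin pulses thus achieve
\begin{eqnarray}
D(U)&\le&7(n+1)JTe^{-a},\nonumber\\
L&<&4^n\,\mu(a+1)^n\,\mu(a+1+2\lambda T),
\label{local}
\end{eqnarray}
with $n+1$ layers in place of $2n$.

\subsection*{Storage of Bell States with Imperfect Pulses}

For the Bell states studied in Ref.~\cite{roy}, one layer is enough.
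Consider a collective spin flip combined with an Ising evolution,
\begin{equation}
G=\sigma_x^1\sigma_x^2\,\exp\left[i\pi(1-\sigma_z^1\sigma_z^2)/4\right].
\end{equation}
Its eigenvectors are the four Bell states, with eigenvalues $\pm1$ and
$\pm i$. By Theorem~\ref{main}, fewer than $4\mu(a+1+2\lambda T)$ pulses
retain each Bell state up to a leakage amplitude $7JTe^{-a}$. The
corresponding UDD scheme nests $\sigma_x^1\sigma_x^2$ and
$\sigma_z^1\sigma_z^2$, and its length is quadratic in the order.

The tapered layer also tolerates faulty pulses. Suppose that every pulse is
the same unitary $\widehat G$, which may act on the bath as well, and that
$\nm{\widehat G-G}\le\delta$. This covers miscalibration and a static
radio-frequency inhomogeneity. It also covers a finite pulse width $\tau_p$,
which adds at most $\lambda\tau_p$ to $\delta$. Here $T$ denotes the total
time of free evolution.

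\begin{theorem}
\label{bell}
Let $\delta\le1/3$ and $a\ge1$. Apply $\widehat G$ at the instants
(\ref{times}) with $\tau=T$, $q=8$ and $\nu=a+1+2\lambda T$. For the
projector $P$ onto any Bell state,
\begin{equation}
\nm{(\one-P)UP}\le6\lambda Te^{-a}+3\delta .
\end{equation}
\end{theorem}

The term $3\delta$ does not depend on the number of pulses, so this
guarantee only improves as the sequence is lengthened.

\emph{Proof.} Multiply $G$ and $\widehat G$ by a common phase so that
$GP=P$. The spectrum of $\widehat G$ lies within $\delta$ of the fourth
roots of unity, hence within an angle $\pi/8$ of them. Let $\widehat P$ be
its spectral projector for the arc around $1$, and let
$Q=\one-\widehat P$.

We compare the projectors by the usual gap argument \cite{davis}. We have
$\nm{(\widehat G-\one)P}\le\delta$, and $|\widehat G-\one|\ge1$ on the range
of $Q$. Thus $\nm{QP}\le\delta$. Likewise
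$\nm{(G-\one)\widehat P}\le2\delta$, and $|G-\one|\ge\sqrt2$ on the range of
$\one-P$. Thus $\nm{(\one-P)\widehat P}\le\sqrt2\,\delta$. It follows that
\begin{equation}
\nm{(\one-P)UP}\le\nm{QU\widehat P}+3\delta .
\label{dress}
\end{equation}

Parts (a) and (b) above did not use $g^q\propto\one$. They hold for
$g=\widehat G$ and $W(z)=e^{-izH}$ if we replace $H_B$ by $0$ and $J$ by
$\lambda$. The physical propagator is $\widehat G^M$ times (\ref{finite}),
and $\widehat G^M$ commutes with $Q$. Hence
\begin{equation}
\nm{QU\widehat P}\le\nm{Q\widetilde U(0)\widehat P}+2\lambda Te^{-\nu}.
\label{dress2}
\end{equation}
Since $Q\widehat P=0$, (\ref{strip}) gives
$\nm{Q\widetilde U(s)\widehat P}\le K=\ell\lambda Te^{\ell\lambda T}$ for
$|\mathrm{Im}\,s|\le Y=4\nu/\pi$.

Write $\widehat G=e^{i\Theta}$, where $\Theta$ has spectrum in
$[-\pi/8,\pi/8]$ on the range of $\widehat P$ and in $[3\pi/8,13\pi/8]$ on
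the range of $Q$. By (\ref{shift}), the function
\[
v(s)=e^{-is\Theta}\,Q\widetilde U(s)\widehat P\,e^{is\Theta}
=\sum_kv_ke^{2\pi iks}
\]
has period one. Its norm is at most $Ke^{-\nu}$ on $\mathrm{Im}\,s=-Y$, and
at most $Ke^{7\nu}$ on $\mathrm{Im}\,s=Y$. As $2\pi Y=8\nu$, the lower line
gives $\nm{v_k}\le Ke^{-\nu-8\nu k}$ for $k\ge0$. The upper line gives
$\nm{v_k}\le Ke^{7\nu+8\nu k}$ for $k\le-1$. Therefore
\[
\nm{v(0)}\le\frac{2Ke^{-\nu}}{1-e^{-8\nu}}\le4\lambda Te^{-a}.
\]
With (\ref{dress}) and (\ref{dress2}) this proves the theorem.
\hfill$\square$

\subsection*{Comparison with Other Sequences}

To see that the gain is not an artifact of loose estimates for NUDD, we now
derive lower bounds in the same error measure. Call a sequence
\emph{$\varepsilon$-universal} if $D(U)\le\varepsilon$ for every bath and
every Hamiltonian (\ref{model}) with $\lambda T\le1$.

By NUDD we mean $2n$ nested layers with timings (\ref{udd}), whose pulses
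are independent Pauli strings. A block of odd order is closed by one extra
pulse. The layers may have different orders, and the whole cycle may be
repeated.

\begin{theorem}
\label{lower}
Let $0<\varepsilon\le1/8$.

(i) An $\varepsilon$-universal NUDD sequence with $\Lambda$ intervals obeys
\begin{equation}
\Lambda\ge\left[\frac{\ln(1/\varepsilon)-1}{2\ln(8\Lambda)}\right]^{2n}.
\end{equation}

(ii) Let $k\ge1$ be an integer, $m=4k+1$, and $8\varepsilon(12m)^{4m}<1$.
Every $\varepsilon$-universal sequence, with arbitrary unitary pulses and
timings, has $L\ge4^nk/4$.
\end{theorem}

Part (ii) combines the factor $d^2$, known for first-order decoupling
\cite{wocjan}, with a factor like the linear bound on the order in
Ref.~\cite{kim}. Table~\ref{tab} shows the resulting scalings.

\emph{Proof.} Let $U_c(t)$ be the product of the pulses applied before time
$t$. Let $A$ act on the spins and an auxiliary bath, with $\nm A\le1$. For
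$|\omega|\le1/(2T)$ define
\[
F_A(\omega)=\frac1T\int_0^Te^{i\omega t}\,U_c^\dagger(t)AU_c(t)\,dt .
\]
Add one qubit to the bath, and choose $H_B=\omega\ket1\bra1$ and
$V=J(A\otimes\ket1\bra0+\mathrm{h.c.})$ with $JT=\sqrt{2\varepsilon}$. This
Hamiltonian is allowed with $\lambda T=1$. Up to a phase, first-order
perturbation theory gives $\bra1U\ket0=-iJTF_A(\omega)$, with a remainder of
norm at most $(JT)^2/2=\varepsilon$. Since $D(\bra1U\ket0)\le\varepsilon$,
\begin{equation}
D(F_A(\omega))\le\sqrt{2\varepsilon}.
\label{test}
\end{equation}

(i) Fix a layer of order $N$, made of $b$ blocks. Let $A$ be a Pauli string
that anticommutes with the pulse of this layer and commutes with those of
the others. Then $U_c^\dagger AU_c=f(t)A$. In each block, $f$ starts at $+1$
and changes sign at the $N$ Uhrig instants $t_j$. It is orthogonal there to
all polynomials of degree below $N$ \cite{uhrig}.

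Put $\omega=1/(2T)$ and $\chi(t)=\mathrm{Re}(i^{-N}e^{i\omega t})$, so that
$\chi^{(N)}\ge\omega^N\cos\frac12$ on $[0,T]$. In a block of length $\tau$,
subtract from $\chi$ its polynomial interpolant at the $t_j$. The remainder
at $t$ is $\chi^{(N)}(t')\prod_j(t-t_j)/N!$ for some $t'$ in the block. The
function $f\prod_j(t-t_j)$ has the constant sign $(-1)^N$. The $t_j$ are the
scaled zeros of a Chebyshev polynomial of the second kind, so the integral
of $\prod_j|t-t_j|$ over the block is $4^{-N}\tau^{N+1}$. We sum over the
blocks and use $\sum\tau^{N+1}\ge T^{N+1}b^{-N}$ and $bN\le\Lambda$. This
gives
\[
D(F_A(\omega))\ge\frac1T\Big|\int_0^Tf\chi\,dt\Big|
\ge\frac{\cos\frac12}{(8b)^NN!}\ge\frac{\cos\frac12}{(8\Lambda)^N}.
\]
By (\ref{test}), $N\ge[\ln(1/\varepsilon)-1]/(2\ln8\Lambda)$. This holds for
each of the $2n$ layers, and $\Lambda$ is at least the product of their
orders.

(ii) Divide $[0,T]$ into $k$ equal windows. One of them, with center $t_0$,
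has at most $L/k$ pulses in its interior. Let $\ket\Phi$ be a maximally
entangled state of the spins and a bath of dimension $d$. Let $A$ project
onto the span of the vectors $U_c(t)\ket\Phi$ with $t$ inside this window.
Its rank is $R\le L/k+1$.

With $w=(t-t_0)/T$ and the Chebyshev polynomial $\mathcal T_m$, define
\[
x=4m\sin\frac{w}{4m},\qquad p(t)=\left[\mathcal T_m(x)/x\right]^2 .
\]
Since $m$ is odd, $p$ is a polynomial of degree $2m-2$ in $x$. It is
therefore a sum of exponentials $e^{i\omega t}$ with $|\omega|\le1/(2T)$.
The moduli of the coefficients of $\mathcal T_m$ sum to at most $3^m$, so
those of the exponentials sum to at most $(12m)^{2m}$. By (\ref{test}), the
operator $\Gamma=T^{-1}\int_0^Tp\,U_c^\dagger AU_c\,dt$ obeys
\begin{equation}
2D(\Gamma)\le2\sqrt{2\varepsilon}\,(12m)^{2m}<1 .
\label{gamma}
\end{equation}

On $[0,T]$ we have $0.99|w|\le|x|\le|w|\le1$ and
$|\mathcal T_m(x)|=|\sin(m\arcsin x)|$. For $|w|\le1/m$ this gives
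$p\ge m^2\sin^21\ge0.7m^2$, and everywhere $p\le(0.99w)^{-2}$. The integrals
of $p\,dw$ inside and outside the window therefore satisfy
$I_{\rm in}\ge1.4m$ and $I_{\rm out}\le5k$. If $R\le d^2/2$, then
\[
\bra\Phi\Gamma\ket\Phi-\frac{\mathrm{tr}\,\Gamma}{d^2}
\ge I_{\rm in}-\frac{I_{\rm in}+I_{\rm out}}2\ge1 .
\]
The left side vanishes when $\Gamma$ is replaced by any $\one\otimes B$, so
it is at most $2D(\Gamma)$. This contradicts (\ref{gamma}). Hence
$R>d^2/2$, and $L>k(d^2/2-1)\ge kd^2/4$. \hfill$\square$

\begin{table}
\caption{Length of $\varepsilon$-universal sequences as
$\xi=\ln(1/\varepsilon)\to\infty$. The constants in the first two rows
depend on $n$, and those in the last two do not.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ll}
Sequence & Length\\ \hline
NUDD & $\Omega((\xi/\ln\xi)^{2n})$\\
Tapered, single-spin pulses & $O((\xi\ln\xi)^{n+1})$\\
Tapered, two layers & $O(4^n(\xi\ln\xi)^2)$\\
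Any sequence & $\Omega(4^n\xi/\ln\xi)$
\end{tabular}
\end{ruledtabular}
\end{table}

Both tapered sequences are asymptotically shorter than NUDD for every
$n\ge2$. For one spin, two Uhrig layers remain better by powers of
$\ln\xi$.

As an illustration of the constants, take $\lambda T=1$ and $a=14$.
Theorem~\ref{two} guarantees $D(U)<1.2\times10^{-5}$ with fewer than
$500\cdot4^n$ pulses. The Dyson-remainder guarantee
$(\lambda T)^{N+1}/(N+1)!$ for NUDD first reaches this value at $N=8$, which
means $81^n$ intervals. The two counts are $8000$ and $6561$ for two spins,
and $32\,000$ and $531\,441$ for three. These figures compare guarantees,
and the actual errors of both schemes may be smaller.

\section{Conclusions}

We have given an explicit timing rule for pulses of arbitrary order, with
error bounds that hold to all orders in a bounded spin-bath coupling. There
are three main findings: (i) two tapered layers store every state of $n$
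spins, which lowers the power of $\ln(1/\varepsilon)$ in the pulse count
from $2n$ to two; (ii) the factor $4^n$ in this count is optimal, and the
power cannot be lowered below one; and (iii) one layer stores all four Bell
states, with a contribution from systematic pulse errors that is independent
of the length of the sequence.

The results have limits. A tapered sequence makes the error uniformly small,
but it does not cancel a fixed number of powers of $T$ exactly.
Theorem~\ref{two} assumes ideal pulses, and the intervals at the ends of a
layer are exponentially short. Entangling pulses are slow in liquid-state
NMR, and relaxation by fast molecular tumbling lies outside the regime that
any practical pulse rate can address. We therefore make no prediction for
the sample of Ref.~\cite{roy}. It remains open whether the optimal power of
$\ln(1/\varepsilon)$ is one or two, even for a single spin, and whether the
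robustness of Theorem~\ref{bell} can be extended to unknown states.

\end{document}
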